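\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\et}{{\rm et}}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\kb}{\bar\kappa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Artin $L$-functions on $\PGL_n$ as Hasse--Weil $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Li observed that the zeta identity for a finite quotient of the building of $\PGL_3$ looks like the zeta function of a surface over a finite field. We prove that, for congruence quotients coming from division algebras over function fields, it is the zeta function of a smooth surface, factored along the Newton stratification. Prime geodesics correspond to ordinary closed points with the same degree and Frobenius class, and the Euler characteristic counts supersingular points. The comparison holds for Artin $L$-functions, and it extends to $\PGL_n$ for odd $n$, where it covers the Ramanujan complexes of Lubotzky, Samuels and Vishne.
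\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a local field of positive characteristic, $\oo$ its valuation ring, $\pi$ a uniformizer and $\F_q$ the residue field. Let $X$ be the building of $\PGL_n(F)$. For a torsion-free cocompact lattice $\G$ and a $d$-dimensional representation $\rho$ of $\G$, put $X_\G=\G\backslash X$ and
$$L(X_\G,\rho,u)=\det\Big(\sum_{k=0}^n(-1)^kq^{k(k-1)/2}A_ku^k\Big)^{-1},$$
where $A_k$ is the $\rho$-twisted vertex adjacency operator of type $k$ and $A_0=A_n=I$. This is the unramified standard $L$-function of ${\rm Ind}\,\rho$, evaluated at $q^{(n-1)/2}u$. For $n=3$, Kang and Li \cite{KL2} extended the zeta identity of \cite{KL1,KLW} to
\begin{equation}\label{KL}
(1-u^3)^{\chi(X_\G)d}\,L(X_\G,\rho,u)=\frac{L_1(X_\G,\rho,u)}{L_2(X_\G,\rho,-u)},
\end{equation}
in which $L_1$ and $L_2$ are Euler products over closed edge geodesics and closed galleries. For all $n$, with $\rho$ trivial and $\G$ type-preserving, Kang and Yu \cite{KY} have recently expressed $(1-u^n)^{\chi(X_\G)}L(X_\G,1,u)$ as an alternating product of geodesic zeta functions.

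For $n=2$, Ihara's formula \cite{Ih} relates the zeta function of an arithmetic graph to that of a Shimura curve over a finite field. This is described in \cite{DH,DK} as the only known link between zeta functions of geodesics and zeta functions of varieties. Kang and Li point out that \eqref{KL} has the shape of the zeta function of a surface. The purpose of this paper is to exhibit the surface, and its analogue for odd $n$.

Let $K$ be a global function field with adele ring $\A$, and $p$ a place with $K_p=F$. Let $D$ be a central division algebra of degree $n\ge3$ over $K$ with $D_p=M_n(F)$, and let $G$ be the algebraic group $D^\times/K^\times$. Fix a compact open subgroup $U\subset G(\A^p)$ such that all the lattices $\G_g=G(K)\cap gUg^{-1}$, $g\in G(\A^p)$, are torsion-free. Then
$$X_U=G(K)\backslash\big(X\times G(\A^p)/U\big)$$
is a finite disjoint union of complexes $X_{\G_g}$, and its $L$-functions are the products of those of its components. We assume the following.

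\begin{itemize}
\item[$(*)$] There is a place $\infty$ at which $D$ has invariant $a/n$ with $a(a+1)$ prime to $n$, and $U=U_\infty\times U^\infty$. If $n>3$, then $U_\infty$ contains the image $U_\infty^0$ of the unit group of the maximal order of $D_\infty$.
\end{itemize}

This forces $n$ to be odd. One may replace $D$ by its opposite, which keeps $X_U$, reverses its types and changes $a$ to $-a$. Hence for $n=3$ the condition can be met for every $D$ and every $U=\prod U_v$. For all odd $n$ it can be met for the torsion-free principal congruence subgroups of the Cartwright--Steger lattices \cite{CS}, which give the Ramanujan complexes of \cite{LSV}. There $D$ ramifies at two places, with invariants $\pm1/n$, and no level is imposed at one of them.

Put $\bar U=U$ if $n=3$ and $\bar U=U/U_\infty^0$ if $n>3$. From now on $\rho$ is a $d$-dimensional complex representation of $\bar U$ with open kernel. It gives the representation $\gamma\mapsto\rho(g^{-1}\gamma g)$ of each $\G_g$.

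In \S3 we define a moduli space $S_U$ over $\F_q$. It carries a pro-\'etale Galois cover, which attaches to each closed point $x$ a conjugacy class $\Frob_x$ in $\bar U$. For a locally closed subset $Y\subset S_U$ let
$$L(Y,\rho,u)=\prod_{x\in|Y|}\det\big(I-\rho(\Frob_x)u^{\deg x}\big)^{-1}.$$
When $\rho$ is trivial this is the Hasse--Weil zeta function of $Y$.

\begin{theorem}\label{thmA}
$S_U$ is a smooth quasi-projective variety of pure dimension $n-1$ over $\F_q$, and for every $\rho$
$$L(X_U,\rho,u)=L(S_U,\rho,u).$$
It is projective if $D$ has invariant $1/n$ at some place other than $\infty$. For $n=3$ and $U=\prod U_v$, this can be arranged whenever $D$ ramifies at three or more places.
\end{theorem}

The variety $S_U$ is the disjoint union of Newton strata $S_U^{(h)}$, $1\le h\le n$, where $S_U^{(1)}$ is the ordinary locus and $S_U^{(n)}$ is the supersingular locus. A \emph{prime} of $X_U$ is a primitive closed geodesic made of type $1$ edges, taken up to the choice of starting point.

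\begin{theorem}\label{thmB} $ $
\begin{enumerate}
\item There is a bijection from the primes of $X_U$ to the closed points of $S_U^{(1)}$ which sends length to degree and preserves the Frobenius class in $\bar U$.
\item $S_U^{(n)}$ has exactly $\chi(X_U)$ closed points. Each has degree $n$ and trivial Frobenius class.
\end{enumerate}
\end{theorem}

Thus a prime geodesic and its point obey the same splitting law in the two congruence towers. It also follows that the alternating product of Kang and Yu is the Hasse--Weil zeta function of $S_U\smallsetminus S_U^{(n)}$. For $n=3$ every factor of \eqref{KL} can be identified.

\begin{theorem}\label{thmC}
Let $n=3$ and let $\rho^*$ be the contragredient of $\rho$. Then
$$L_1(X_U,\rho,u)=L(S_U^{(1)},\rho,u)\,L(S_U^{(1)},\rho^*,u^2),\qquad
L_2(X_U,\rho,-u)=\frac{L(S_U^{(1)},\rho^*,u^2)}{L(S_U^{(2)},\rho,u)},$$
and $(1-u^3)^{-\chi(X_U)d}=L(S_U^{(3)},\rho,u)$.
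\end{theorem}

In other words, \eqref{KL} is the factorization of $L(S_U,\rho,u)$ along the three strata.

We prove these theorems by writing the closed paths of $X_U$ and the points of $S_U$ as sums over the same conjugacy classes of $D^\times$, and comparing the sums term by term. The main point is to put the pole of the moduli problem at a \emph{ramified} place $\infty$. This changes the local invariant there from $a/n$ to $(a+1)/n$. Under $(*)$ both algebras are division algebras, so they have the same conjugacy classes and the same volumes.

\begin{remark}
The moduli problem is Spie\ss's extension \cite{Sp} of the $\D$-elliptic sheaves of Laumon, Rapoport and Stuhler \cite{LRS}. Counting points by isogeny classes is the method of Ihara, Langlands and Kottwitz (see \cite{Ko}), developed over function fields in \cite{Dr,La,LRS}. The Hecke function in \S2.1 is Drinfeld's, and its orbital integrals are computed in \cite[Ch.~4]{La}; Lemma \ref{local} is a short direct proof of the form needed here. In the projective case an identity like that of Theorem \ref{thmA} should also be obtainable from \cite{LRS} and the global Jacquet--Langlands correspondence \cite{BR}. What this paper adds is the comparison with the geodesics of the complex, stratum by stratum and prime by prime, including the algebras with two ramified places that give the explicit complexes. No automorphic input is used.

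We do not treat fields of characteristic zero, lattices in unitary groups, or noncongruence subgroups. We do not claim that $S_U$ is projective for the complexes of \cite{LSV}. The bijection in Theorem \ref{thmB} comes from counting and is not canonical. The parity condition is natural: for even $n$ a tempered eigenvalue gives $L(X_U,1,u)$ poles of absolute value $q^{-(n-1)/2}$, and the zeta function of a smooth projective variety over $\F_q$ has no such poles.
\end{remark}

\begin{corollary}\label{cor}
Suppose that $S_U$ is projective and that $X_U$ has $N_0$ vertices. Then the odd Betti numbers of $S_U$ vanish and the even ones add up to $nN_0$. If $n=3$, the components of $X_U$ are Ramanujan complexes.
\end{corollary}

The last assertion is known through automorphic forms. Here it follows directly from the Riemann hypothesis for the surface $S_U$.

\section{Closed paths on $X_U$}

\subsection{The logarithm of the $L$-function}

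The vertices of $X$ are the homothety classes $[M]$ of lattices in $F^n$. For $M'\subset M$ write $[M:M']$ for the length of $M/M'$. The M\"obius function $\mu(M,M')$ of the poset of lattices equals $(-1)^kq^{k(k-1)/2}$ if $M/M'\cong\F_q^k$, and is $0$ otherwise. If $M/M''$ needs exactly $r$ generators, the $q$-binomial theorem gives
\begin{equation}\label{qbin}
\sum_{M''\subset M'\subset M}\mu(M,M')\,t^{[M:M']}=\prod_{i=0}^{r-1}(1-q^it).
\end{equation}
For $r\ge1$, minus the derivative of \eqref{qbin} at $t=1$ is
$$\omega(M/M''):=\prod_{i=1}^{r-1}(1-q^i).$$

The operator $P(u)=\sum_k(-1)^kq^{k(k-1)/2}A_ku^k$ sums a function over the sublattices $M'\subset M$ with weights $\mu(M,M')u^{[M:M']}$. Its inverse has weights $u^{[M:M']}$. Hence $-uP'(u)P(u)^{-1}$ has weights $\omega(M/M'')u^{[M:M'']}$ for $M''\subsetneq M$. Its trace is $u\frac{d}{du}\log L(X_U,\rho,u)$.

Let $Z=K^\times\cap\oo^\times$. For $m\ge1$ let $\Omega_m$ be the set of triples $(\delta,[M],gU)$ with $\delta\in D^\times$ and
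$$\delta M\subset M,\qquad[M:\delta M]=m,\qquad g^{-1}\delta g\in U.$$
Here and below the last condition refers to the image of $\delta$ in $G$. Given $[M]$ and that image, $\delta$ is determined up to $Z$. The group $Z\times G(K)$ acts freely on $\Omega_m$, because the $\G_g$ are torsion-free. For a locally constant class function $\theta$ on $\bar U$ put
\begin{equation}\label{Tm}
T_m(X_U,\theta)=\sum_{(Z\times G(K))\backslash\Omega_m}\omega(M/\delta M)\,\theta(g^{-1}\delta g).
\end{equation}
This is a finite sum, and the trace above gives
\begin{equation}\label{logL}
\log L(X_U,\rho,u)=\sum_{m\ge1}T_m(X_U,\Tr\rho)\,\frac{u^m}m.
\end{equation}

\subsection{Heights and geodesics}

For a triple in $\Omega_m$, Fitting's lemma gives $M=M^c\oplus M^\et$, with $\delta$ topologically nilpotent on $M^c$ and bijective on $M^\et$. Call the rank of $M^c$ the \emph{height} of the triple. Let $T_m^{(h)}(X_U,\theta)$ be the part of \eqref{Tm} of height $h$.

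A type $1$ geodesic in $X$ is given by a chain $M_0\supset M_1\supset\cdots$ with $[M_i:M_{i+1}]=1$ and $\pi M_i+M_{i+2}=M_{i+1}$ for all $i$. A closed geodesic of length $m$ in $X_{\G_g}$ is the image of such a chain with $M_{i+m}=\delta M_i$, where $\delta$ represents an element of $\G_g$. Its Frobenius class is the class of $g^{-1}\delta g$. For $n=3$ these are the definitions of \cite{KL2}.

\begin{proposition}\label{geod}
$T_m^{(1)}(X_U,\theta)$ is the sum of $\theta(\Frob_c)$ over the closed type $1$ geodesics $c$ of length $m$ in $X_U$ with a marked starting vertex.
\end{proposition}

\begin{proof}
Along a geodesic, induction gives $\pi M_0+M_j=M_1$ for all $j\ge1$, so $M_0/M_j$ is cyclic. For a closed geodesic, $M_0/\delta^jM_0$ is therefore cyclic for all $j$, and $M_0^c$ has rank one. Conversely, if $M^c$ has rank one, then $M_i=\pi^iM^c\oplus M^\et$ is a geodesic, and it is the only chain from $M$ to $\delta M$. In this case $\omega(M/\delta M)=1$.
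\end{proof}

\subsection{A local computation}

For $\delta\in D^\times$ let $E=K(\delta)$ and $s=n/[E:K]$. Let $B$ be the centralizer of $\delta$ in $D$, a central division algebra of degree $s$ over $E$. The extension $E/K$ may be inseparable. We normalize Haar measures on multiplicative groups of local simple algebras, including fields, by giving volume $1$ to the units of a maximal order. We use the resulting product and quotient measures.

Suppose $\delta$ is integral at the places $w$ of $E$ above $p$, and that the set $\Sigma$ of those $w$ where it is not a unit is nonempty. Let $q^{f_w}$ be the order of the residue field at $w$. The space $F^n$ is free of rank $s$ over $\prod_{w|p}E_w$, and its topologically nilpotent part is $E_\Sigma^s$, where $E_\Sigma=\prod_{w\in\Sigma}E_w$. Let $\mathcal L$ be the set of $\delta$-stable lattices in $E_\Sigma^s$, and let $H=\GL_s(E_\Sigma)$.

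\begin{lemma}\label{local}
With $H_M$ the stabilizer of $M$,
$$\sum_{M\in H\backslash\mathcal L}\frac{\omega(M/\delta M)}{\vol(H_M)}=
\begin{cases}f_w\prod_{i=1}^{s-1}(1-q^{if_w})&\text{if }\Sigma=\{w\},\\0&\text{if }|\Sigma|\ge2.\end{cases}$$
\end{lemma}

\begin{proof}
The ring $R=\oo[\delta]\subset E_\Sigma$ is a local order with maximal ideal $(\pi,\delta)$ and residue field $\F_q$. It has finite index in the maximal order $\tilde R$, so $H\backslash\mathcal L$ is finite. Let $\mu_R$ and $\mu_{\tilde R}$ be the M\"obius functions of the posets of $R$-lattices and $\tilde R$-lattices. Formula \eqref{qbin} and its dual hold for $R$-modules, and give
$$\omega(M/\delta M)=-\sum_{M'}\mu_R(M,M')[M:M'],\qquad\sum_{M'}\mu_R(M,M')=0,\qquad\sum_M\mu_R(M,M')=0.$$

Let $M^\circ$ be the largest $\tilde R$-lattice in $M$, and put $c(M)=[M:M^\circ]$. Then
$$[M:M']=[M^\circ:M'^\circ]+c(M)-c(M').$$
The term $c(M)$ contributes nothing to our sum. Nor does $c(M')$. Indeed, $H$ is unimodular, so an $H$-invariant function of pairs may be summed either over $M\in H\backslash\mathcal L$ with weight $\vol(H_M)^{-1}$ and then over all $M'$, or in the opposite order.

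For an $\tilde R$-lattice $N\subset M$, the conditions $M'^\circ\supset N$ and $M'\supset N$ are equivalent. So $\sum_{M'^\circ\supset N}\mu_R(M,M')$ is $1$ if $N=M$ and $0$ otherwise. By M\"obius inversion, $\sum_{M'^\circ=N}\mu_R(M,M')$ equals $\mu_{\tilde R}(M,N)$ if $M=M^\circ$ and vanishes otherwise. (This is Rota's closure argument \cite{Ro}.) Only the orbit of $M=\tilde R^s$ remains, and the sum is
$$-\sum_N\mu_{\tilde R}(\tilde R^s,N)[\tilde R^s:N]=-\frac d{dt}\Big|_{t=1}\ \prod_{w\in\Sigma}\prod_{i=0}^{s-1}\big(1-q^{if_w}t^{f_w}\big).$$
The product vanishes to order $|\Sigma|$ at $t=1$, and the lemma follows.
\end{proof}

\subsection{The sum over conjugacy classes}

Call $\delta\in D^\times$ \emph{admissible of type $(m,h)$} if its reduced norm has valuation $m$ at $p$, it is a unit at all places of $E$ above $p$ except one place $\tilde p$, and $h=s[E_{\tilde p}:F]$. Write $f=f_{\tilde p}$. The group $Z$ acts by multiplication on the conjugacy classes of $D^\times$, with stabilizers of finite order $\iota(\delta)$. Let $\mathcal A_{m,h}$ be a set of representatives for the $Z$-orbits of admissible classes of type $(m,h)$.

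Put $v(B)=\vol(B^\times\A^\times\backslash B^\times(\A))$ and
$$I^p(\delta,\theta)=\sum_{g}\frac{\theta(g^{-1}\delta g)}{\vol({\rm Stab}(gU))},\qquad I^\et(\delta)=\sum_{M^\et}\frac1{\vol({\rm Stab}(M^\et))}.$$
The first sum runs over the orbits of $B^\times(\A^p)/\A^{p\times}$ on the cosets $gU$ with $g^{-1}\delta g\in U$. The second runs over the orbits of $\prod\GL_s(E_w)$ on the $\delta$-stable lattices in $\prod E_w^s$, where $w|p$ and $w\notin\Sigma$.

\begin{proposition}\label{building}
$$T_m^{(h)}(X_U,\theta)=\sum_{\delta\in\mathcal A_{m,h}}\frac{v(B)}{\iota(\delta)}\,I^p(\delta,\theta)\,I^\et(\delta)\,f\prod_{i=1}^{s-1}(1-q^{if}).$$
\end{proposition}

\begin{proof}
Group the terms of \eqref{Tm} by the $Z$-orbit of the conjugacy class of $\delta$. That orbit contributes $\iota(\delta)^{-1}$ times the sum over the $B^\times$-orbits of pairs $([M],gU)$ with $(\delta,[M],gU)\in\Omega_m$.

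The group $B^\times(\A)/\A^\times$ acts on these pairs with compact open stabilizers and preserves the summand. Its lattice $B^\times/K^\times$ acts freely. So an adelic orbit with stabilizer $Q$ consists of $v(B)/\vol(Q)$ orbits of $B^\times$. Since $M=M^c\oplus M^\et$, the sum over the adelic orbits is the product of $v(B)$, $I^p(\delta,\theta)$, $I^\et(\delta)$ and the sum in Lemma \ref{local}. The last factor vanishes unless $\delta$ is admissible.
\end{proof}

\section{The variety $S_U$}

\subsection{Elliptic sheaves with a ramified pole}

Let $C$ be the curve with function field $K$, $\kappa$ its field of constants, and $e=[\F_q:\kappa]$. Write $\tau$ for the Frobenius over $\kappa$, acting on the second factor of a product $C\times T$. Fix geometric points $p_0$ above $p$ and $\infty_0$ above $\infty$, and a sheaf $\D$ of maximal orders in $D$ with $\D_p=M_n(\oo)$.

Choose a prime element $\Pi$ of $D_\infty$ with $\Pi^n\in K_\infty$. Let $b\in D_\infty\hat\otimes_\kappa\kb$ be $\Pi$ at $\infty_0$ and $1$ at the other points above $\infty$. Let $\mathfrak P\subset\D\otimes\kb$ be the invertible two-sided ideal generated by $b$ above $\infty$ and by $1$ elsewhere.

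Let $T$ be a $\kb$-scheme and $\E$ a locally free right $\D\boxtimes\oo_T$-module of rank one. Put $\mathbf F\E=\tau^*\E\otimes_\D\mathfrak P$. An \emph{elliptic sheaf} over $T$ is such an $\E$ together with an injection $\alpha:\mathbf F\E\to\E$ whose cokernel is a locally free sheaf of rank $n$ on $\{p_0\}\times T$. A \emph{full level structure} is a family of generators $\eta_v$ of the completions of $\E$ at the places $v\ne p$, with
$$\alpha(\tau^*\eta_v)=\eta_v\quad(v\ne\infty),\qquad\alpha(\tau^*\eta_\infty\otimes b)=\eta_\infty.$$
A structure of level $I$, for an effective divisor $I$ prime to $p$, is defined in the same way modulo $I$. We use the following known result.

\begin{proposition}[\cite{Sp,LRS}]\label{moduli}
Let $I\neq0$ be prime to $p$ and $\infty$. Elliptic sheaves of a fixed degree with a structure of level $I$ are parametrized by a smooth quasi-projective $\kb$-scheme of pure dimension $n-1$. It is projective if $D$ has invariant $1/n$ at a place $v\ne\infty$.
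\end{proposition}

The first assertion is proved in \cite{Sp}, following \cite[\S\S4--5]{LRS}. For the second, the main theorem of \cite{Sp} makes the moduli space a twist of the one with pole $v$, for the algebra whose invariants are those of $D$ raised by $1/n$ at $\infty$ and lowered by $1/n$ at $v$. This is a division algebra split at $v$, so its moduli space is proper by \cite[\S6]{LRS}.

By Lang's theorem, increasing the level gives finite \'etale Galois covers. This includes the level at $\infty$, because $x\mapsto b^{-1}\tau(x)b$ is a Frobenius map on the connected unit groups of the truncations of $\D_\infty\hat\otimes\kb$. Let $\tilde S$ be the limit over all levels, with all degrees allowed.

\subsection{Geometric points}

For a point of $\tilde S(\kb)$, let $V$ be the generic fibre of $\E$. It is a free right $D\otimes_\kappa\kb$-module of rank one, and $\alpha$ gives a $\tau$-linear bijection $\varphi$ of $V$. The completions of $(V,\varphi)$ are isocrystals, and we use their Dieudonn\'e--Manin classification \cite[App.~B]{LRS}. In particular, an isocrystal with a single slope $\lambda$ is determined by its dimension, and its endomorphism algebra is central simple of invariant $-\lambda$.

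At $v\ne p,\infty$, the level structure identifies the completion with $(D_v\hat\otimes\kb,\tau)$. Its $D$-linear endomorphisms are the left multiplications by $D_v$.

At $\infty$ the completion is identified with $(D_\infty\hat\otimes\kb,b^{-1}\tau)$, which has slope $-1/n$. Its $D$-linear endomorphisms form the centralizer $J$ of $D_\infty^{\rm op}$ in a central simple algebra of degree $n^2$ and invariant $1/n$. So $J$ has degree $n$ and invariant $(a+1)/n$. By $(*)$, \emph{$J$ is a division algebra}.

At $p$, the completion of $\E$ is determined by its component at $p_0$. By Morita equivalence this component is a lattice $M$ in an $n$-dimensional isocrystal $(W,\psi)$, where $\psi=\varphi^e$, and
\begin{equation}\label{M}
\psi M\subset M,\qquad\dim_{\kb}M/\psi M=1.
\end{equation}
Conversely, $M$ and $\eta$ determine $\E$ inside $V$. Hence $\tilde S(\kb)$ is the set of isomorphism classes of quadruples $(V,\varphi,M,\eta)$, where $M$ satisfies \eqref{M} and $\eta$ is an adelic identification away from $p$ as above. The group $D^\times(\A^{p,\infty})\times J^\times\times F^\times$ acts on $\tilde S$ in the usual way, by changing $\eta$ and scaling $M$. The diagonal $K^\times$ acts trivially.

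Write $M=M^c\oplus M^\et$ and $W=W^c\oplus W^\et$, with $\psi$ topologically nilpotent on $M^c$ and bijective on $M^\et$. The \emph{height} of the point is $h=\dim W^c$. It is upper semicontinuous, because $\psi^n$ has rank $n-h$ on $M/\pi M$. By \eqref{M}, $M^c$ is free of rank one over the skew power series ring $\kb[[\psi]]$. Therefore $W^c$ is simple of slope $1/h$, and
\begin{equation}\label{lattices}
\text{the $\psi$-stable lattices in $W^c$ are exactly the }\psi^jM^c,\quad j\in\mathbb Z.
\end{equation}
The lattices in $W^\et$ on which $\psi$ is bijective correspond to the lattices in the $F$-space of $\psi$-fixed vectors.

\subsection{Endomorphisms}

Suppose $n=3$. Then $a\equiv1 \pmod 3$, so $J\cong D_\infty^{\rm op}$. Fix an anti-isomorphism $D_\infty\to J$ and let $U'_\infty\subset J^\times/K_\infty^\times$ be the image of $U_\infty$. Suppose $n>3$. The valuation of the reduced norm maps both $G(K_\infty)$ and $J^\times/K_\infty^\times$ onto $\mathbb Z/n$, and we let $U'_\infty$ be the full preimage of the image of $U_\infty$.

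Put $U'=U'_\infty\times U^\infty$, and define $\bar U'$ as we defined $\bar U$. Then $\bar U'$ is $\bar U$ with the multiplication reversed in the factor at $\infty$. The two groups have the same conjugacy classes, power maps and characters, and we identify these.

\begin{lemma}\label{endo}
Let $(V,\varphi,M,\eta)\in\tilde S(\kb)$, let $\delta$ be a $D$-linear automorphism of $(V,\varphi)$, and let $E=K[\delta]$. Then $E$ is a field, $V$ is free over $E\otimes_\kappa\kb$, and $E$ embeds in $D$. Regard $\delta$ as an element of $D^\times$, unique up to conjugacy. Then $\eta^{-1}\delta\eta$ is conjugate to $\delta$ in $D^\times(\A^{p,\infty})$, and its component in $J$ has the same reduced characteristic polynomial as $\delta$.
\end{lemma}

\begin{proof}
Let $\Delta=\End_D(V,\varphi)$. Vectors fixed by $\varphi$ that are independent over $K$ are independent over $K\otimes\kb$. Applying this to $\End_D(V)$ shows that $\Delta\otimes_KK_\infty$ embeds in $J$. So $E\otimes_KK_\infty$ is a field, and $[E:K]=n/s$ for an integer $s$. As $\varphi$ permutes the factors of $E\otimes\kb$ transitively, $V$ is free over $E\otimes\kb$.

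For $v\ne p,\infty$ we obtain an embedding of $E\otimes K_v$ in $D_v$ over which $D_v$ is free. Its centralizer has degree $s$ at each place above $v$ and is Brauer equivalent to $D\otimes E$ there. Above $\infty$ the invariant of $D\otimes E$ is $a/s$, and above $p$ it is $0$. So the index of $D\otimes_KE$ divides $s$, which is the criterion for $E$ to embed in $D$.

By the Skolem--Noether theorem the two embeddings of $E\otimes K_v$ in $D_v$ are conjugate. For almost all $v$ they are conjugate under $\D_v^\times$, because $\oo_v[\delta]$ is then the maximal order. At $\infty$, both characteristic polynomials are the $s$-th power of the minimal polynomial of $\delta$.
\end{proof}

Thus, at $\infty$, the conjugacy classes of $\delta\in D_\infty$ and $\eta_\infty^{-1}\delta\eta_\infty\in J$ correspond under the anti-isomorphism if $n=3$, and they have the same image in $\mathbb Z/n$ for all $n$.

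\subsection{The quotient and its Frobenius}

Define $S_U=(\tilde S/\A^\times)/U'$. It is the quotient of finitely many smooth quasi-projective schemes of finite level by a finite group.

We claim that the action is free, apart from $K^\times$. A stabilizing element comes from an automorphism $\delta$ of $(V,\varphi)$ with $\delta M\in F^\times M$ and $\eta^{-1}\delta\eta\in U'$. By Lemma \ref{endo}, $\delta$ gives an element of some $\G_g$. This element lies in a compact subgroup of $G(F)$, since a scalar multiple of $\delta$ is a unit at all places above $p$. As $\G_g$ is discrete and torsion-free, $\delta\in K^\times$. This proves the claim. Consequently $S_U$ is smooth and quasi-projective of pure dimension $n-1$, and it has a pro-\'etale Galois cover with group $\bar U'$.

Iterating $\alpha$ identifies $\mathbf F^e\E$ with a subsheaf of $\E$ that agrees with $\E$ outside $p$. Define
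$$\Phi(\E,\alpha,\eta)=(\mathbf F^e\E,\mathbf F^e\alpha,\eta),\qquad\text{so that}\qquad\Phi(V,\varphi,M,\eta)=(V,\varphi,\psi M,\eta).$$
This commutes with the group action. The functor $\mathbf F^e$ is $\tau^{e*}$ followed by the tensor product with a fixed invertible ideal. Hence $\Phi$ is the relative $q$-Frobenius followed by an isomorphism.

If $j$ is divisible by $en\deg\infty$, then the moduli problem and the group action are defined over the extension of $\kappa$ of degree $j$. Moreover $\mathbf F^j$ is $\tau^{j*}$ followed by the twist by the central element $\Pi^{j/\deg\infty}$. So on $S_U$ the map $\Phi^{j/e}$ is the Frobenius of a model over that field. By Galois descent, $\Phi$ is the Frobenius of a model of $S_U$ over $\F_q$. This model is the variety of the introduction, and $S_U^{(h)}$ is its locus of height $h$.

A point $x\in S_U(\kb)$, represented by $(V,\varphi,M,\eta)$, is rational over $\F_{q^m}$ exactly when $(V,\varphi)$ has a $D$-linear automorphism $\delta$ with
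\begin{equation}\label{fixed}
\delta M=\psi^mM,\qquad\eta^{-1}\delta\eta\in U'.
\end{equation}
Here we have scaled $\delta$ by $K^\times$ to remove a homothety from the first equation. By the claim above, $\delta$ is unique up to $Z$. The Frobenius of $x$ over $\F_{q^m}$ in the Galois cover is the class $\Frob_{x,m}$ of $\eta^{-1}\delta\eta$. For a closed point of degree $m$ this is $\Frob_x$. Put
$$T_m^{(h)}(S_U,\theta)=\sum_{x\in S_U^{(h)}(\F_{q^m})}\theta(\Frob_{x,m}).$$
Then
\begin{equation}\label{logS}
\log L(S_U^{(h)},\rho,u)=\sum_{m\ge1}T_m^{(h)}(S_U,\Tr\rho)\,\frac{u^m}m.
\end{equation}

\section{Counting points on $S_U$}

\subsection{Isogeny classes}

Call $(V,\varphi,\delta)$ a \emph{triple of type $(m,h)$} if $(V,\varphi)$ comes from a point of $\tilde S(\kb)$ of height $h$, and $\delta$ is a $D$-linear automorphism with $\delta M=\psi^mM$ for some $M$ satisfying \eqref{M}. Lemma \ref{endo} attaches to it a conjugacy class in $D^\times$.

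\begin{proposition}\label{isogeny}
This is a bijection from the isomorphism classes of triples of type $(m,h)$ to the admissible conjugacy classes of type $(m,h)$. The algebra $B'=\End_D(V,\varphi,\delta)$ is central simple of degree $s$ over $E$, and $B'\otimes K_v$ is the endomorphism algebra of the completed triple at each $v$. It is a division algebra at $\tilde p$ and at the place above $\infty$, and is isomorphic to $B$ at all other places.
\end{proposition}

\begin{proof}
\emph{Admissibility.} The ring $E\otimes F$ acts on the simple isocrystal $W^c$ through a single field $E_{\tilde p}$, and the determinant of $\delta$ on $W^c$ has valuation $m$. Also $\delta M^\et=M^\et$, so $\delta$ is a unit at the places occurring in $W^\et$. Every place above $p$ occurs in $W$ with multiplicity $s$. Hence $W^c$ is the whole $\tilde p$-part of $W$, and $\delta$ is admissible of type $(m,h)$.

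\emph{Uniqueness and the algebra $B'$.} Let $V_1,V_2$ be two triples giving the same class, and let $\mathcal H$ be the space of $E\otimes D\otimes\kb$-linear maps $V_1\to V_2$. It is free of rank $s^2$ over $E\otimes\kb$, it contains isomorphisms, and it carries an action of $\varphi$. At each place of $E$, the completions of $V_1$ and $V_2$ have one and the same slope. So $\mathcal H$ has slope zero everywhere. It is therefore the generic fibre of a vector bundle on $C\otimes\kb$ on which $\varphi$ induces an isomorphism from the pullback by $\tau$. Such a bundle descends to $C$, which gives $\mathcal H=\mathcal H^\varphi\otimes_\kappa\kb$. Since $K$ is infinite, $\mathcal H^\varphi$ contains an isomorphism.

Taking $V_1=V_2$, we see that $B'=\mathcal H^\varphi$ is central simple of degree $s$ over $E$ and that its completions are the local endomorphism algebras. At $\tilde p$ and above $\infty$ these lie in the division algebras $\End(W^c)$ and $J$. At the other places $w$ above $p$ they are $M_s(E_w)=B_w$. At the remaining places they are $B_w$ by Lemma \ref{endo}.

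\emph{Existence.} Let $\delta$ be admissible. By weak approximation, $B$ has a maximal subfield $E'$ with a single place $p'$ above $\tilde p$. It has a single place $\infty'$ above $\infty$, since $D_\infty$ is a division algebra. Let $C'$ be the curve of $E'$. The map $\tau^*-1$ sends ${\rm Pic}(C'\otimes_\kappa\kb)$ onto the classes of total degree zero, by Lang's theorem for the Jacobian and because $\tau$ permutes the components cyclically. So there is $\beta\in(E'\otimes\kb)^\times$ whose orders at the geometric points above a place add up to $1$ at $p'$, to $-1$ at $\infty'$, and to $0$ elsewhere.

Let $V=D\otimes\kb$ and $\varphi=\beta\tau$, with $\beta$ and $\delta$ acting by left multiplication. Away from $p$ and $\infty$, the condition on orders and Lang's theorem give $\beta=y\tau(y)^{-1}$ for an idele $y$, and $y$ is a level structure there. At $\infty$ the only slope is $-1/n$. So the Dieudonn\'e--Manin and Skolem--Noether theorems provide $\eta_\infty$.

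At $p$, the $p'$-part $W^c$ of $W$ has dimension $h$ and slope $1/h$, and the rest has slope zero. Take any $\psi$-stable lattice $M^c$ in $W^c$, and a lattice $M^\et$ on which both $\psi$ and $\delta$ are bijective. Then $M=M^c\oplus M^\et$ satisfies \eqref{M}. By \eqref{lattices} and a comparison of indices, $\delta M=\psi^mM$.
\end{proof}

\subsection{The comparison}

We need the mass formula for division algebras, which follows from the value of their Tamagawa numbers (see \cite{WY}). With our measures, it says that a central division algebra $B$ of degree $s$ over $E$ satisfies
\begin{equation}\label{mass}
v(B)=c(E/K,s)\prod_w\ \prod_{0<i<s,\ d_w\nmid i}(q_w^i-1).
\end{equation}
Here $w$ runs over the places of $E$, $q_w$ is the order of the residue field, $d_w$ is the index of $B_w$, and the constant $c(E/K,s)$ does not depend on $B$.

\begin{proposition}\label{compare}
$T_m^{(h)}(X_U,\theta)=T_m^{(h)}(S_U,\theta)$ for all $m$, $h$ and $\theta$.
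\end{proposition}

\begin{proof}
Consider the isomorphism classes of data $(V,\varphi,\delta,[M],\eta U')$ of height $h$ satisfying \eqref{fixed}, with $\eta$ taken modulo the centre. By \S3.4, $Z$ acts freely on them, with quotient $S_U^{(h)}(\F_{q^m})$. By Proposition \ref{isogeny}, the data lying over a given admissible class belong to one triple. They are the $B'^\times$-orbits of pairs $([M],\eta U')$ satisfying \eqref{fixed}. We count these by adelic orbits, as in Proposition \ref{building}.

The lattices $M^c$ are those in \eqref{lattices}, and all of them satisfy $\delta M^c=\psi^mM^c$. A prime element of $B'_{\tilde p}$ has determinant of valuation $f$ on $W^c$, so it shifts $j$ by $f$. There are thus $f$ orbits, each stabilized by the units of the maximal order. They contribute the factor $f$. The lattices $M^\et$ contribute $I^\et(\delta)$.

We claim that the level structures contribute $I^p(\delta,\theta)$. By linearity we may take $\theta=\theta_\infty\otimes\theta^\infty$. The factors away from $p$ and $\infty$ agree by Lemma \ref{endo}. Since $G(K_\infty)$ is compact, the factor of $I^p(\delta,\theta)$ at $\infty$ is
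$$\frac1{\vol(B_\infty^\times/K_\infty^\times)}\sum_{g\in G(K_\infty)/U_\infty}\theta_\infty(g^{-1}\delta g),$$
with $\theta_\infty$ extended by zero. The factor for $S_U$ is the same expression for $B'$, $J$ and $U'_\infty$. Both volumes equal $s$ times the ramification index of $E$ at $\infty$. Both sums are values of an induced class function, and they agree by the observation after Lemma \ref{endo}. This proves the claim, and we obtain
$$T_m^{(h)}(S_U,\theta)=\sum_{\delta\in\mathcal A_{m,h}}\frac{v(B')}{\iota(\delta)}\,I^p(\delta,\theta)\,I^\et(\delta)\,f.$$

The algebras $B$ and $B'$ have the same local index everywhere except at $\tilde p$, where the indices are $1$ and $s$. As $s$ divides $n$, it is odd. So \eqref{mass} gives
$$v(B')=v(B)\prod_{i=1}^{s-1}(q^{if}-1)=v(B)\prod_{i=1}^{s-1}(1-q^{if}).$$
The result now follows from Proposition \ref{building}.
\end{proof}

\section{Proofs of the main results}

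\subsection{A proof of Theorem \ref{thmA}}

Sum Proposition \ref{compare} over $h$ with $\theta=\Tr\rho$, and compare \eqref{logL} with \eqref{logS}. This gives the identity. The geometric assertions follow from Proposition \ref{moduli} and \S3.4. If $n=3$ and $D$ ramifies at three or more places, then two of them have the same invariant. After replacing $D$ by its opposite if necessary, this invariant is $1/3$, and we take one of the two places as $\infty$.

\subsection{A proof of Theorem \ref{thmB}}

By Propositions \ref{geod} and \ref{compare}, for all $m$ and $\theta$,
$$\sum_{\ell|m}\ell\sum_{\text{primes }c\text{ of length }\ell}\theta\big(\Frob_c^{m/\ell}\big)=\sum_{\ell|m}\ell\sum_{x\in|S_U^{(1)}|,\ \deg x=\ell}\theta\big(\Frob_x^{m/\ell}\big).$$
Locally constant class functions separate any finite set of conjugacy classes of the profinite group $\bar U$. By induction on $m$, the primes of length $m$ and the ordinary closed points of degree $m$ therefore have the same multiset of Frobenius classes. This proves (1).

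If $\delta$ is admissible of type $(m,n)$, then $E\otimes F$ is a field, so $\delta$ lies in a compact subgroup of $G(F)$. If it contributes to Proposition \ref{building}, it also lies in some $\G_g$, and hence $\delta\in K^\times$. Such a $\delta$ exists only when $n|m$, and it is then unique up to $Z$. By \eqref{Tm} its contribution is
$$\theta(1)\,N_0\prod_{i=1}^{n-1}(1-q^i)=\theta(1)\,n\,\chi(X_U),$$
where we used the usual formula for the Euler characteristic \cite{Se}. So $T_m^{(n)}(S_U,\theta)$ equals $\theta(1)n\chi(X_U)$ if $n|m$ and vanishes otherwise. This proves (2).

\subsection{A proof of Theorem \ref{thmC}}

The type $2$ geodesics are the reverses of the type $1$ geodesics. Reversal inverts the Frobenius class and doubles the algebraic length. So the formula for $L_1$ follows from Theorem \ref{thmB}(1), and the formula for $S_U^{(3)}$ follows from Theorem \ref{thmB}(2). By Theorem \ref{thmA}, the left side of \eqref{KL} is therefore $L(S_U^{(1)},\rho,u)L(S_U^{(2)},\rho,u)$. Solving \eqref{KL} for $L_2$ gives the remaining formula.

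\subsection{A proof of Corollary \ref{cor}}

By Theorem \ref{thmA}, the zeta function of $S_U$ is the reciprocal of a polynomial of degree $nN_0$. By \cite{De}, the Frobenius eigenvalues on $H^i$ have absolute value $q^{i/2}$, so different degrees do not cancel. This gives the assertion on Betti numbers.

If $n=3$, the reciprocal poles have absolute value $1$, $q$ or $q^2$. Hence every Satake eigenvalue occurring in $X_U$ has absolute value $q^{-1}$, $1$ or $q$. For an infinite-dimensional unitary spherical representation of $\PGL_3(F)$, these absolute values lie between $q^{-1/2}$ and $q^{1/2}$ (see \cite{KLW}). So every such representation occurring in $X_U$ is tempered, which is the Ramanujan property.

\end{document}
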